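\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\title{Symmetry enlargement for an arbitrary number of interacting $N$-vector order parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $M$ interacting $N$-vector order parameters, $M,N\ge2$ and $MN>4$,
with symmetry $\Gamma\otimes O(N)$, where $\Gamma$ is an arbitrary subgroup
of $O(M)$. In the $\epsilon$ expansion we prove that, for $M\le21$ and for
all $M\le N$, a stable fixed point exists if and only if the chiral
$O(M)\otimes O(N)$ fixed point is real, and that the two then coincide. The
threshold in $N$ does not depend on $\Gamma$ at any order in $\epsilon$. The
proof rests on a general result: if the anisotropic fixed points of a
$\Phi^4$ theory with one quadratic and two quartic invariants are complex, no
reduction of the symmetry can produce a stable fixed point. In three
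dimensions we compute to order $1/N$, for any $M$, the dimensions of all the
leading irrelevant $O(N)$-invariant scalars at the chiral fixed point. They
are affected by a mixing with current-current operators, which changes one of
the published correction-to-scaling exponents already for $M=2$.

\medskip\noindent PACS: 05.70.Jk, 64.60.Fr, 11.10.Hi, 11.15.Pg.
\end{abstract}

\section{Introduction}\label{sec1}

When several order parameters become critical together, the critical theory
can be more symmetric than the microscopic system. We address this phenomenon
for $M$ vectors with $N$ components each. We collect them in an $N\times M$
matrix $\phi_{ai}$ and denote by $X=\phi^T\phi$ the matrix of their scalar
products. Every $O(N)$-invariant $\Phi^4$ Hamiltonian can be written as
\begin{equation}
{\cal H}=\int d^dx\left[\frac12\tr(\partial_\mu\phi^T\partial_\mu\phi)
+\frac12\tr(rX)+\frac18V\right],\qquad V=\Lambda_{ijkl}X_{ij}X_{kl},
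\label{H}
\end{equation}
where $\Lambda$ is a symmetric operator on the space of symmetric matrices.
There are $6,21,55,\ldots$ quartic couplings for $M=2,3,4,\ldots$ Further
symmetries of the system form a group $\Gamma\subset O(M)$ acting on the
index $i$, under which $r$ and $\Lambda$ are invariant. Typical examples are
the trivial group, the group ${\mathbb Z}_2^M$ of independent parities, and
the cubic group $C_M$ generated by parities and permutations. The quadratic
terms are always tuned to their critical values. We call a fixed point (FP)
stable if none of the allowed quartic perturbations is relevant.

Pelissetto and Vicari \cite{PV} considered $M=2$ in three dimensions. From
resummed five-loop series they concluded that the chiral $O(2)\otimes O(N)$
FP \cite{Kawamura} is stable against all $O(N)$-invariant quartic
perturbations, so that a symmetry enlargement is possible. They examined only
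the FPs of known submodels. The FPs of the full $M=2$ theory in
$d=4-\epsilon$ were later determined by Pis'mak, Weber and Wegner \cite{PWW}.
For general $M$, the two-coupling model with $\Gamma=O(M)$ has been studied to
six loops \cite{KKS} and in the $1/N$ expansion \cite{PRV,Gracey,HKS};
bootstrap results can be found in Refs.~\cite{HKS,RRSV}. For other groups the
main general tool is Michel's theorem \cite{Michel,MT,RS}: near four
dimensions the stable FP is unique, and is therefore invariant under the
normalizer of the symmetry group. This forces $O(M)$ invariance if $\Gamma$
is trivial. It gives no information if $\Gamma$ is its own normalizer.

Here we treat all $M$ and all $\Gamma$. We assume $M,N\ge2$ and $MN>4$
(four-component models are special, see Ref.~\cite{TMTB}) and define
\begin{align}
R&=M^2+N^2-10MN-4(M+N)+52,\nonumber\\
N_+(M)&=5M+2+2\sqrt{6(M-1)(M+2)} .
\label{R}
\end{align}
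The number $N_+(M)$ is the larger zero of $R$; it equals $21.8$, $32.5$,
$42.8$ for $M=2,3,4$. Since $R$ is symmetric, and is negative for $M=N\ge3$
and for $(M,N)=(2,3)$, there are three regimes. In $d=4-\epsilon$, at any
loop order and for small $\epsilon$, we prove the following.
\begin{itemize}
\item[(a)] If $N\ge N_+(M)$, then for every $\Gamma$ the chiral
$O(M)\otimes O(N)$ FP is stable, and there is no other stable FP.
\item[(b)] If $R<0$, there is no stable FP for any $\Gamma$. The same holds
for every subgroup of $O(M)\otimes O(N)$, even if it does not contain $O(N)$.
\item[(c)] If $M\ge N_+(N)$, the answer depends on $\Gamma$. There is no
stable FP for $\Gamma\subset{\mathbb Z}_2^M$. For $\Gamma=C_M$ there is none
if $M<M_c(N)$, and there is one, which is not $O(M)$ invariant, if
$M>M_c(N)$. The function $M_c(N)$ is given in Eq.~(\ref{Mc}).
\end{itemize}
Moreover, if $N$ is regarded as a continuous variable, the boundary between
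(a) and (b) is independent of $\Gamma$ to all orders in $\epsilon$. Regime
(c) requires $M\ge22$ and $M>9N$. Outside it, the enlargement is thus
compulsory: every stable FP is $O(M)\otimes O(N)$ symmetric. Statement (c)
shows that some restriction on $M$ is needed for this. The central step is
(b). We obtain it without solving the FP equations, by constructing a
relevant direction at an arbitrary FP.

Directly in three dimensions we use the $1/N$ expansion. The chiral FP is
again the only stable one for every $M$ and $\Gamma$, and we determine the
$O(1/N)$ dimensions of all its leading irrelevant $O(N)$-invariant scalar
perturbations (Table~\ref{tab}). For $d=3$ the quartic perturbations mix with
the squares of the $O(M)$ currents. As a consequence, one of the two singlet
exponents reported for $d=3$ in Refs.~\cite{Gracey,HKS} has to be modified.
For $M=2$ we find $\omega=1-64/(3\pi^2N)$ in place of $1-16/(\pi^2N)$. A
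mechanism of this type was identified by Manashov and Shumilov \cite{MS} in a
fermionic theory, the chiral Heisenberg model.

\section{One-loop analysis}\label{sec2}

This section collects standard facts \cite{BLZ,Michel,RS} in the form that we
need. Consider $n>4$ real fields $\phi_I$ with interaction $V/8$, where
$V=\frac13\lambda_{IJKL}\phi_I\phi_J\phi_K\phi_L$ and $\lambda$ is symmetric.
If the couplings are measured in units of $16\pi^2\epsilon$, the one-loop
$\beta$ function is
\begin{equation}
\beta=\epsilon\,(V*V-V),\qquad
V*V'\equiv\frac1{16}\,\partial_I\partial_JV\;\partial_I\partial_JV' .
\label{beta}
\end{equation}
The quartic invariants of any group form a linear space closed under this
product. We use the scalar product
$\langle V,V'\rangle=\frac13\lambda_{IJKL}\lambda'_{IJKL}$. Then
$\langle V,V'*V''\rangle=\lambda_{IJKL}\lambda'_{KLPQ}\lambda''_{PQIJ}$ is
symmetric in its three arguments. With $S=(\phi^2)^2$ and
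$Z_{IJ}=\lambda_{IJKK}$, contraction of the indices gives
\begin{align}
&S*V=6V+\phi^2Z_{IJ}\phi_I\phi_J, &&S*S=(n+8)S, &&|S|^2=n(n+2),\nonumber\\
&\langle S,V*V\rangle=\tr Z^2+6|V|^2, &&\langle S,V\rangle=\tr Z .
\label{Sid}
\end{align}
In particular, $V*V=0$ only for $V=0$.

A FP is a real solution of $V*V=V$. Its stability exponents are $\epsilon$
times the eigenvalues of the symmetric operator
\begin{equation}
\Omega W=2V*W-W ,
\end{equation}
acting on the space of invariants. Note that $\Omega V=V$. We say that the FP
is weakly stable if $\Omega\ge0$, so that zero modes are allowed.

There is at most one weakly stable FP (Michel's theorem). Indeed, let $V$ and
$V'$ be two of them and set $W=V'-V$. Then
$(\Omega+\Omega')W=2(V'*V'-V*V)-2W=0$. As both operators are nonnegative,
$\Omega W=\Omega'W=0$. Subtracting, we get $W*W=0$, i.e., $W=0$.

We shall meet several two-coupling submodels. Let $F$ be a quartic polynomial,
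not proportional to $S$, such that
\begin{equation}
S*F=\alpha S+6F,\qquad F*F=pS+qF .
\label{plane}
\end{equation}
For $V=sS+tF$ we have
\[
V*V-V=[(n+8)s^2+2\alpha st+pt^2-s]\,S+t\,(12s+qt-1)\,F .
\]
The FPs with $t\ne0$ are therefore given by
\begin{equation}
s=\rho t,\qquad t=\frac1{12\rho+q},\qquad
(n-4)\rho^2+(2\alpha-q)\rho+p=0 .
\label{rho}
\end{equation}
We denote the discriminant of the last equation by
\begin{equation}
{\cal D}=(2\alpha-q)^2-4(n-4)p .
\end{equation}
It does not change if a multiple of $S$ is added to $F$, since this only
shifts $\rho$. Within the plane, one eigenvalue of $\Omega$ is $1$. The other
follows from the trace and equals
$t[2(n-4)\rho+2\alpha-q]=\pm t\sqrt{\cal D}$, with the upper sign for the
larger root $\rho$.

\section{Analysis near four dimensions}\label{sec3}

\subsection{The $O(M)\otimes O(N)$ submodel and its fixed points}\label{sec3.1}

We now set $n=MN$. The invariants of $O(M)\otimes O(N)$ are $S=(\tr X)^2$ and
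$Q=\tr X^2$. For a symmetric matrix $A$ we write $X_A=\tr AX$. The products
$X_AX_{A'}$ span all the interactions (\ref{H}). From
\begin{align*}
\partial_{ai}\partial_{bj}Q&=4\left[\delta_{ab}X_{ij}
+\delta_{ij}(\phi\phi^T)_{ab}+\phi_{aj}\phi_{bi}\right],\\
\partial_{ai}\partial_{bj}(X_AX_{A'})&=2\delta_{ab}A_{ij}X_{A'}
+4(\phi A)_{ai}(\phi A')_{bj}+(A\leftrightarrow A'),
\end{align*}
we obtain, with $Y=(X_A\tr A'+X_{A'}\tr A)\tr X$,
\begin{align}
S*(X_AX_{A'})&=6X_AX_{A'}+2\tr X\,\tr(AA'X)+\tfrac N2\,Y,\nonumber\\
Q*(X_AX_{A'})&=(N+1)X_AX_{A'}+4\tr(AXA'X)+2\tr(AA'X^2)+\tfrac12\,Y .
\label{prod}
\end{align}
The first Hessian also gives
\begin{equation}
S*Q=(M+N+1)S+6Q,\qquad Q*Q=3S+(M+N+4)Q .
\label{SQ}
\end{equation}
Thus Eq.~(\ref{plane}) holds for $F=Q$, with
${\cal D}=(M+N-2)^2-12(MN-4)=R$. The chiral FP \cite{Kawamura} corresponds to
the larger root:
\begin{equation}
V_{\rm ch}=t\,(\rho S+Q),\qquad \rho=-\frac6{M+N-2+\sqrt R},\qquad
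t=\frac1{12\rho+M+N+4} .
\label{ch}
\end{equation}

\subsection{Stability of the chiral fixed point}\label{sec3.2}

Let $N\ge N_+(M)$. Then $N>9M+2$ and $N>21$, so that $-\frac13<\rho<0$ and
$t>0$. We need the spectrum of $\Omega$ on all $O(N)$-invariant quartic
polynomials. Calculations of this kind are standard \cite{OS}, and the case
$M=2$ is treated in Ref.~\cite{PWW}. The space decomposes under $O(M)$ into
the following sectors, labeled by Young diagrams.

\begin{itemize}
\item[(1)] The singlets $S$ and $Q$. The eigenvalues are $1$ and $t\sqrt R$.

\item[(2)] Tensors $\Lambda$ all of whose traces vanish. They belong to $[4]$
or, for $M\ge4$, to $[2,2]$. Let $W=\Lambda_{ijkl}X_{ij}X_{kl}$. Then
$\Lambda_{ijkl}X_{jk}X_{li}$ equals $W$ for $[4]$ and $-W/2$ for $[2,2]$. By
Eq.~(\ref{prod}), $S*W=6W$, while $Q*W=(N+5)W$ and $(N-1)W$, respectively.
The eigenvalues are
\begin{equation}
\Omega_{[4]}=(N-M+6)\,t,\qquad \Omega_{[2,2]}=(N-M-6)\,t ,
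\label{om4}
\end{equation}
and both are positive.

\item[(3)] The representations $[2]$, spanned by $U_1=X_A\tr X$ and
$U_2=\tr AX^2$ with $\tr A=0$. Let $e$ run over an orthonormal basis of
symmetric matrices. For any matrix $L$,
\begin{equation}
\sum_e eLe=\tfrac12(L^T+\tr L),\qquad \sum_e e\tr(eL)=\tfrac12(L+L^T).
\label{fierz}
\end{equation}
Writing $U_2=\frac12\sum_eX_{\{A,e\}}X_e$, we find from Eq.~(\ref{prod})
\begin{align*}
S*U_1&=(8+\tfrac{MN}2)U_1, & Q*U_1&=(N+1+\tfrac M2)U_1+6U_2,\\
S*U_2&=(N+1+\tfrac M2)U_1+6U_2, & Q*U_2&=3U_1+(N+4+\tfrac M2)U_2 .
\end{align*}
Hence
\begin{equation}
\Omega_{[2]}=t\begin{pmatrix}(MN+4)\rho+N-2&(2N+M+2)\rho+6\\12&N+4\end{pmatrix}.
\end{equation}
Since $(MN-4)|\rho|=\frac12(M+N-2-\sqrt R)$, the first diagonal entry of the
matrix exceeds $\frac12(N-M)-\frac{11}3>5$. The second exceeds $25$, and the
product of the off-diagonal entries is smaller than $72$. Trace and
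determinant are positive, and so are the eigenvalues. For $M=2$ one has
$U_1=U_2$, and the only eigenvalue is the sum of the first column, which is
positive.
\end{itemize}

Therefore $\Omega$ is strictly positive on all nonsinglet perturbations for
$N\ge N_+(M)$, the endpoint included, and it is nonnegative on the singlets.
These properties survive the restriction to $\Gamma$-invariant couplings. By
Michel's theorem, $V_{\rm ch}$ is the only weakly stable FP for every $\Gamma$.

\subsection{Instability of all fixed points for $R<0$}\label{sec3.3}

We now prove a statement that is valid for any $\Phi^4$ theory with $n>4$
fields.

\medskip\noindent
{\em Suppose that the space of allowed couplings contains $S$ and a
polynomial $F$ that satisfies Eq.~(\ref{plane}) with ${\cal D}<0$. Then
$\Omega$ has a strictly negative eigenvalue at every FP.}
\medskip

No assumption is made on the number of quadratic or quartic invariants.
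Comparing Eqs.~(\ref{Sid}) and (\ref{plane}), we see that the matrix $Z$
associated with $F$ is $\alpha$ times the identity. We subtract
$\alpha S/(n+2)$ from $F$, which leaves $\cal D$ unchanged. With
$\nu=n(n+2)$ we then have
\begin{equation}
\alpha=0,\qquad \langle S,F\rangle=0,\qquad 6|F|^2=\nu p,\qquad
{\cal D}=q^2-4(n-4)p ,
\end{equation}
where the third relation comes from $\langle S,F*F\rangle=\langle F,S*F\rangle$.

Let $V$ be any FP. We write $V=zS+E$ with $\langle S,E\rangle=0$, and define
\begin{equation}
\theta=1-12z,\qquad \tau=1-(n+8)z,\qquad x=\langle V,F\rangle .
\end{equation}
We first bound $E$, by the trace argument that underlies the known bounds on
FP couplings \cite{BLZ,RS,HT}. We have $\tr Z=\nu z$, and hence
$\tr Z^2\ge(\nu z)^2/n=\nu(n+2)z^2$. The scalar product of $V=V*V$ with $S$
gives
\[
\nu z=\tr Z^2+6\nu z^2+6|E|^2\ge\nu(n+8)z^2+6|E|^2 ,
\]
that is,
\begin{equation}
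6|E|^2\le\nu z\tau .
\label{Ebound}
\end{equation}
Since $z$ and $\tau$ cannot both be nonpositive, both are nonnegative and at
least one is positive. From $\theta=\tau+(n-4)z$ it follows that
\begin{equation}
\theta>0,\qquad \theta^2\ge4(n-4)z\tau .
\label{theta}
\end{equation}

Next we evaluate $\Omega$ on the span of $F$ and $E$. We use $\Omega V=V$ and
$\langle U,\Omega U'\rangle=2\langle V,U*U'\rangle-\langle U,U'\rangle$. The
latter gives $\langle F,\Omega S\rangle=12x$ and
$\langle S,\Omega S\rangle=\nu[2(n+8)z-1]$. Thus
\begin{align}
\langle F,\Omega F\rangle&=2p\nu z+2qx-\tfrac16\nu p
  =2qx-\tfrac16\nu p\,\theta,\nonumber\\
\langle F,\Omega E\rangle&=x-12zx=\theta x,\\
\langle E,\Omega E\rangle&=|V|^2-2\nu z^2+\nu z^2[2(n+8)z-1]
  =|E|^2-2\nu z^2\tau\le\tfrac16\nu z\tau\,\theta ,\nonumber
\end{align}
where the last step uses Eq.~(\ref{Ebound}). The unknown overlap $x$ drops
out if we choose the perturbation
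\begin{equation}
W=\theta F-qE ,
\end{equation}
which is allowed because it is a combination of $F$, $S$ and $V$. By
Eq.~(\ref{theta}),
\begin{equation}
\langle W,\Omega W\rangle\le\frac{\nu\theta}6\,(q^2z\tau-p\theta^2)
\le\frac{\nu\,\theta^3}{24(n-4)}\,{\cal D}<0 .
\label{key}
\end{equation}
This proves the statement.

The invariants of any subgroup of $O(M)\otimes O(N)$ include $S$ and $Q$, and
${\cal D}=R$ for $F=Q$. If $R<0$, none of these theories has a weakly stable
FP.

\subsection{Higher orders}\label{sec3.4}

The preceding arguments extend to real $N>1$ for Hamiltonian (\ref{H}). The
identities that we used are polynomial in $N$ when written in terms of
$\Lambda$, so only the two positivity properties need to be checked. If
$\Lambda'$ is the totally symmetric part of $\Lambda$ and
$\Lambda''=\Lambda-\Lambda'$, then
\[
|V|^2=N(N+2)\,\Lambda'_{ijkl}\Lambda'_{ijkl}
+N(N-1)\,\Lambda''_{ijkl}\Lambda''_{ijkl} ,
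\]
which is positive definite. Also, $Z_{ai,bj}=\delta_{ab}\zeta_{ij}$, and the
inequality $n\tr Z^2\ge(\tr Z)^2$ reduces to $M\tr\zeta^2\ge(\tr\zeta)^2$.

In our units, the $L$-loop term of $\beta/\epsilon$ is $\epsilon^{L-1}$ times
a homogeneous polynomial of degree $L+1$ in $V$, covariant under rotations of
the fields. We truncate at any order and consider the FPs whose physical
couplings $\epsilon V$ vanish as $\epsilon\to0$. Equation~(\ref{Sid}) implies
$|V*V|\ge6|V|^2/|S|$, whereas the higher-order terms are $O(\epsilon|V|^3)$.
Hence $V$ stays bounded. By continuity of the stability matrix, a sequence of
stable FPs with $\epsilon\to0$ and $N\to N_0$ can accumulate only at a weakly
stable one-loop FP for $N=N_0$. This also covers FPs that are degenerate at
one loop, such as those with fractional powers of $\epsilon$ found in
Ref.~\cite{PWW}. Statement (b) now follows from Sec.~\ref{sec3.3}.

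If $N_0\ge N_+(M)$, the sequence must converge to $V_{\rm ch}$. Write
$V=V_\parallel+V_\perp$, where $V_\parallel$ is the $O(M)$-invariant part.
Covariance implies that $\beta_\perp=0$ whenever $V_\perp=0$. By
Sec.~\ref{sec3.2}, $\epsilon^{-1}\partial\beta_\perp/\partial V_\perp$ is
positive definite at the limit point. The implicit-function theorem then shows
that $V_\perp=0$ is the only nearby solution of $\beta_\perp=0$. Conversely,
at an $O(M)$-invariant FP close to $V_{\rm ch}$ the stability matrix is block
diagonal, and all the directions $V_\perp$ are irrelevant.

For small $\epsilon$ and $N$ near $N_0$, the stable FPs of model (\ref{H})
are therefore exactly those of the two-coupling model. Taking $N_0=N_+(M)$,
we conclude that for every $\Gamma$ the boundary of the region with a stable
FP is the known series \cite{Kawamura,PRV,KKS}
\begin{equation}
N_+(M,\epsilon)=N_+(M)-\left[5M+2+\frac{25M^2+22M-32}{2\sqrt{6(M-1)(M+2)}}
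\right]\epsilon+O(\epsilon^2) .
\label{Nplus}
\end{equation}
The $O(\epsilon)$ term is negative, so that $N=N_+(M)$ lies on the stable
side. This completes the proof of (a). Statement (c) is proved in
App.~\ref{AppA}.

\section{Large-$N$ analysis in three dimensions}\label{sec4}

\subsection{Fixed points and perturbations}\label{sec4.1}

Let $d=3$ and $N\to\infty$ at fixed $M$ and $N\Lambda$. The four-point vertex
in the $O(N)$-singlet channel is a geometric series in the massless bubble
$1/(8k)$. In dimensionless form it is
\begin{equation}
g(k)=N\Lambda\,(16k+N\Lambda)^{-1},\qquad k\frac{dg}{dk}=g^2-g .
\end{equation}
The FPs are the $\Gamma$-invariant projectors, as observed in
Ref.~\cite{PWW} for $M=2$ near four dimensions. If $g\ne1$, the perturbation
$1-g$ is $\Gamma$ invariant and relevant. The only stable FP is thus $g=1$,
the chiral FP, and it attracts every positive definite $\Lambda$.

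At this FP the interaction can be replaced by $\frac12\tr\sigma X$, where
$\sigma$ is a symmetric-matrix auxiliary field whose equation of motion is
$X=0$. Let $w$ be the traceless part of $\sigma$. The scaling dimensions of
$\tr\sigma$ and $w$ are known \cite{PRV,Gracey} (see Eq.~(2.6) of
Ref.~\cite{HKS}). Up to terms of order $N^{-2}$,
\begin{equation}
\Delta_{\tr\sigma}=2-4(M+1)\delta,\qquad \Delta_w=2-(M+4)\delta,\qquad
\delta\equiv\frac4{3\pi^2N} .
\label{single}
\end{equation}
These operators correspond to the quadratic terms in Eq.~(\ref{H}).

For $N=\infty$ the $O(N)$-invariant operators are built from $\sigma$ and
from the conserved bilinear currents of spin $\ell\ge1$, which have dimension
$\ell+1$. The lowest current is that of $O(M)$,
\[
J_\mu=\phi^T\partial_\mu\phi-\partial_\mu\phi^T\phi ,
\]
whose dimension is exactly $2$. Apart from total derivatives, the leading
irrelevant scalars are therefore $\sigma_{ij}\sigma_{kl}$ and
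$J_{\mu,ij}J_{\mu,kl}$, all of dimension $4$. The first family corresponds to
the quartic couplings. The second has dimension $2d-2$ for general $d$. It
plays no role in a calculation at generic $d$, but it must be included for
$d=3$.

\subsection{Mixing with the current-current operators}\label{sec4.2}

For $A$ symmetric and $B$ antisymmetric we set $\sigma_A=\tr A\sigma$ and
$J_{B\mu}=\frac12B_{ij}J_{\mu,ij}$. Let $O$ and $O'$ be two of these fields.
At order $1/N$ their product is renormalized by the anomalous dimensions of
the two factors and by the divergence of
$\int d^3k\,(2\pi)^{-3}\langle O(k)O'(-k)\rangle$. Here the connected
correlator is computed at leading order in $1/N$ in a slowly varying
background. Suppose that its angular average contains the term
$-2\pi^2\,{\cal M}(OO')/k^3$ at large $k$. The product then contains
$-{\cal M}(OO')\ln k_{\rm max}$, and the dilatation operator acts as
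\begin{equation}
OO'\ \mapsto\ (\Delta_O+\Delta_{O'})\,OO'+{\cal M}(OO') .
\label{dil}
\end{equation}
The mixing with $\partial^2\sigma$ is triangular and can be ignored.

Denote by $K_{XX}$, $K_{JX}$ and $K_{JJ}$ the connected correlators of the
bilinears $\frac12X_A$ and $J_{B\mu}$ for free fields $\phi$ in the
background. The Gaussian integration over the fluctuations of $\sigma$ gives
\begin{equation}
\langle\sigma\sigma\rangle=-K_{XX}^{-1},\qquad
\langle JJ\rangle=K_{JJ}-K_{JX}K_{XX}^{-1}K_{XJ} .
\label{full}
\end{equation}
Without background, $K_{XX}=N/(16k)$ and $K_{JX}=0$. At large $k$ each kernel
is the sum of two parts. In the first, both propagators carry large momenta,
and the result is a power series in $\sigma$. In the second, only one does,
and the result is linear in the slow bilinears. The bilinear of dimension $1$
is $X=0$. Those of dimension $3$ therefore cannot appear in a term of total
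dimension $4$. The bilinears of dimension $4$ and the products $\sigma J$
carry an odd number of vector indices and drop out of the angular average. It
thus suffices to consider separately a constant $\sigma$ and a constant $J$.

\begin{itemize}
\item[(1)] Let $\sigma={\rm diag}(m_i^2)$. The bubble with masses $m_i$ and
$m_j$ is
\[
\Pi=\frac1{8k}-\frac1{4\pi k}\arctan\frac{m_i+m_j}{k} .
\]
The second term is odd in the masses. It is nonanalytic in $\sigma$ and
represents the expectation values of the slow bilinears. The power-series part
is simply $\Pi=1/(8k)$, so that $\langle\sigma\sigma\rangle$ has no term of
order $\sigma^2$.

The vertex of the current $J_{\mu,ij}$ is $(2l+k)_\mu$, where $l$ is the loop
momentum. We use $(2l+k)^2=2l^2+2(l+k)^2-k^2$ and
$k\cdot(2l+k)=(l+k)^2-l^2$, and drop the tadpoles, which belong to the slow
bilinears. The trace of $K_{JJ}$ over $\mu$ is then
$-N(k^2+2m_i^2+2m_j^2)\Pi$, with no term of order $\sigma^2$. The only
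bilinear to which $J_{\mu,ij}$ couples in $K_{JX}$ is $X_{ij}/\sqrt2$, with
\[
K_{JX}=\pm\frac{iN}{\sqrt2}\,(m_i^2-m_j^2)\,\Pi\,\frac{k_\mu}{k^2},
\]
and $K_{XJ}$ is the complex conjugate. By Eq.~(\ref{full}), the term of order
$\sigma^2$ in $\langle J_{\mu,ij}J_{\mu,ij}\rangle$ is
$-N(m_i^2-m_j^2)^2/(8k^3)$. In covariant form,
\begin{equation}
\langle J_{B\mu}J_{B'\mu}\rangle\supset
-\frac N{16k^3}\tr\big([B,\sigma][B',\sigma]\big) .
\label{m1}
\end{equation}

\item[(2)] Let $\sigma=0$ and
$\phi_i(x)\cdot\phi_j(0)=-\frac12x_\mu J_{\mu,ij}$ for the slow fields. A
single contraction with the propagator $G=1/(4\pi|x|)$ contributes
$\frac12x_\mu G\tr(AA'J_\mu)$ to $K_{XX}$ and
$-\frac12(\delta_{\mu\nu}G-x_\nu\partial_\mu G)\tr(BAJ_\nu)$ to $K_{JX}$. In
momentum space,
\begin{align*}
K_{XX}&=\frac N{16k}\tr AA'-\frac{ik_\mu}{k^4}\tr(AA'J_\mu),\\
K_{JX}&=-\frac1{k^2}\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\Big)
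\tr(BAJ_\nu) .
\end{align*}
The kernel $K_{JJ}$ is at most linear in $J$. We expand Eq.~(\ref{full}) to
second order in $J$, sum over the intermediate matrices with
Eq.~(\ref{fierz}), and average over the direction of $k$. This gives
\begin{align}
\langle\sigma_A\sigma_{A'}\rangle&\supset
-\Big(\frac{16k}N\Big)^3\frac1{12k^6}\tr\big([A,J_\mu][A',J_\mu]\big),
\nonumber\\
\langle J_{B\mu}J_{B'\mu}\rangle&\supset
-\frac{16k}N\,\frac1{6k^4}\tr\big(\{B,J_\mu\}\{B',J_\mu\}\big) .
\label{m2}
\end{align}
\end{itemize}

We introduce $j=\sqrt{128}\,J/N$ and leave the sum over $\mu$ implicit.
Equations (\ref{m1}) and (\ref{m2}) become
\begin{align}
{\cal M}(\sigma_A\sigma_{A'})&=\delta\,\tr\big([A,j][A',j]\big),\nonumber\\
{\cal M}(j_Bj_{B'})&=\delta\,\tr\big(\{B,j\}\{B',j\}\big)
+3\delta\,\tr\big([B,w][B',w]\big) .
\label{mix}
\end{align}

\subsection{Stability exponents of the chiral fixed point}\label{sec4.3}

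The operator ${\cal M}$ annihilates $(\tr\sigma)^2$ and $w\tr\sigma$. It also
annihilates the component $[4]$ of $ww$, because $jj$ contains only $[0]$,
$[2]$, $[2,2]$ and $[1^4]$. Each of the first three representations contains
one operator $O_1$ of type $ww$ and one operator $O_2$ of type $jj$. Let $\xi$
and $\eta$ be complex vectors with $\xi^2=\eta^2=\xi\cdot\eta=0$, and write
$L_{\xi\eta}=\xi^TL\eta$. Besides Eq.~(\ref{fierz}) we need the following
identity, valid for $B=uv^T-vu^T$ with arbitrary vectors $u$ and $v$:
\[
\tr(BLBL)=L_{uv}^2+L_{vu}^2-2L_{uu}L_{vv} .
\]
Substitution in Eq.~(\ref{mix}) gives
\[
\begin{array}{c|cc|cc}
 &O_1&O_2&{\cal M}O_1/\delta&{\cal M}O_2/\delta\\ \hline
{[0]}&\tr w^2&-\frac12\tr j^2&2(M+2)\,O_2&6M\,O_1+4M\,O_2\\[2pt]
{[2]}&(w^2)_{\xi\xi}&-(j^2)_{\xi\xi}&\frac12(M+4)\,O_2&6M\,O_1+2M\,O_2\\[2pt]
{[2,2]}&w_{\xi\xi}w_{\eta\eta}-w_{\xi\eta}^2&j_{\xi\eta}^2&-3\,O_2&
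-12\,O_1+4\,O_2
\end{array}
\]
For $[1^4]$ take $O=j_{12}j_{34}-j_{13}j_{24}+j_{14}j_{23}$. We find
${\cal M}(j_{12}j_{34})=-4\delta\,(O-j_{12}j_{34})$ plus a term $ww$ that
cancels in the sum, so that ${\cal M}O=-8\delta\,O$. It remains to add the
anomalous dimensions (\ref{single}) of the factors, which amount to
$-2(M+4)\delta$ for each $O_1$, and to diagonalize. The results are listed in
Table~\ref{tab}.

\begin{table}[t]
\centering
\begin{tabular}{|lllc|}
\hline\hline
operators & $O(M)$ rep. & range & $\gamma$\\
\hline
$(\tr\sigma)^2$ & $[0]$ & $M\ge2$ & $-8(M+1)$\\
$w\tr\sigma$ & $[2]$ & $M\ge2$ & $-(5M+8)$\\
$ww$ & $[4]$ & $M\ge2$ & $-2(M+4)$\\
$ww$, $jj$ & $[0]$ & $M\ge2$ & $M-4\pm\sqrt{21M^2+48M+16}$\\
$ww$, $jj$ & $[2]$ & $M\ge3$ & $-4\pm\sqrt{7M^2+28M+16}$\\
$ww$, $jj$ & $[2,2]$ & $M\ge4$ & $-(M+2)\pm\sqrt{(M+6)^2+36}$\\
$jj$ & $[1^4]$ & $M\ge4$ & $-8$\\
\hline
\end{tabular}
\caption{The leading irrelevant $O(N)$-invariant scalars at the
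three-dimensional chiral FP. Their renormalization-group dimensions are
$y=-\omega=-1-4\gamma/(3\pi^2N)+O(N^{-2})$.}
\label{tab}
\end{table}

There are two checks. First, the dilatation operator must be symmetric with
respect to the two-point functions. The orthonormal components of $\sigma$
and the components $j_{\mu,ij}$ with $i<j$ have the same two-point amplitude,
$16/(\pi^2N)$. In the singlet sector the squared norms of $O_1$ and $O_2$ are
then in the ratio $(M+2):3M$. The off-diagonal entries $2(M+2)$ and $6M$ are
in this same ratio, as required, although they come from the independent
calculations (2) and (1).

Second, operators that are absent for small $M$ must cancel in pairs in the
continuation in $M$. The formal dimension of $[2,2]$ is $-2$ for $M=2$ and
$-1$ for $M=1$, where it cancels $[2]$ and $[0]$, respectively. Accordingly,
the mixed $[2,2]$ and $[2]$ entries of the table both equal $-4\pm10$ for
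$M=2$, and the mixed $[2,2]$ and $[0]$ entries both equal $-3\pm\sqrt{85}$
for $M=1$.

The first row of the table agrees with Refs.~\cite{Gracey,HKS}. For the second
singlet those works give $\gamma=-2(M+4)$, the limit $d\to3$ of the result for
generic $d$. This is the diagonal $ww$ entry of our matrix, and it is not an
eigenvalue: the limits $d\to3$ and $N\to\infty$ do not commute at this order.
For $M=2$ the three singlet exponents are
\begin{equation}
\omega=1-\frac{32}{\pi^2N},\qquad 1-\frac{64}{3\pi^2N},\qquad
1+\frac{16}{\pi^2N} .
\end{equation}
The spin-2 and spin-4 perturbations of Ref.~\cite{PV} do not mix with $jj$,
and
\begin{equation}
y_{4,2}=-1+\frac{24}{\pi^2N},\qquad y_{4,4}=-1+\frac{16}{\pi^2N}
\end{equation}
(the spin-2 sector is also studied in App.~D of Ref.~\cite{RRSV}). For $N=16$
these expressions give $-0.85$ and $-0.90$, to be compared with the five-loop
estimates $-1.0(3)$ and $-0.94(11)$ \cite{PV}. For $N=8$ they give $-0.70$
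and $-0.80$, against $-0.9(5)$ and $-0.9(2)$.

\section{Conclusions}

Near four dimensions, unless $M\ge N_+(N)$, the stable critical behavior of
$M$ interacting $N$-vector order parameters does not depend on the additional
symmetry $\Gamma$. Above the threshold (\ref{Nplus}) the only stable FP is the
$O(M)\otimes O(N)$ chiral one. Below it there is no stable FP, and one expects
a first-order transition unless quartic couplings are tuned. The group
$\Gamma$ fixes only the number of quadratic terms, i.e., whether the FP is
critical or multicritical. In three dimensions the chiral FP is again the
only stable one for large $N$, and Table~\ref{tab} gives the rates at which
the enlarged symmetry is approached.

Inequality (\ref{key}) is not restricted to vector order parameters. If a
group has one quadratic and two quartic invariants, Eq.~(\ref{plane}) holds
automatically. If its anisotropic FPs are complex, then none of its subgroups
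has a stable FP. An example is the $U(N)\otimes U(N)$ model with $N\ge2$
\cite{PW}.

Our results are statements about the $\epsilon$ and $1/N$ expansions. They
suggest that the six-loop estimate $N_+=5.96(19)$ for $M=2$ and $d=3$
\cite{KKS} applies to every $\Gamma$, but this is an extrapolation. They do
not decide the existence of the small-$N$ chiral and $mn$ FPs discussed in
Ref.~\cite{PV}, which are seen in neither expansion. For a critical discussion
of the former, see Ref.~\cite{RRSV}.

\appendix

\section{The models with $M\ge N_+(N)$}\label{AppA}

In this regime $M\ge22$ and $M>9N+2$. By Sec.~\ref{sec3.4}, a stable FP is
excluded if there is no weakly stable one-loop FP. Conversely, a one-loop FP
with $\Omega>0$ persists to all orders by the implicit-function theorem.

We begin with $\Gamma=C_M$. The invariants are $S$, $Q$ and $P=\sum_iX_{ii}^2$;
for $M\to0$ the same three terms describe random-anisotropy magnets
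\cite{Aharony}. From
$\partial_{ai}\partial_{bj}P=4\delta_{ij}(\delta_{ab}X_{ii}+2\phi_{ai}\phi_{bi})$
we get
\[
S*P=(N+2)S+6P,\qquad Q*P=S+2Q+(N+5)P,\qquad P*P=(N+8)P .
\]
For $V=sS+tQ+uP$ the components of $V*V-V$ are
\begin{align}
\beta_s&=(MN+8)s^2+2(M+N+1)st+2(N+2)su+3t^2+2tu-s,\nonumber\\
\beta_t&=t\,[12s+(M+N+4)t+4u-1],\\
\beta_u&=u\,[12s+2(N+5)t+(N+8)u-1].\nonumber
\end{align}
The FPs with $tu=0$ are all unstable.
\begin{itemize}
\item[(1)] If $t=u=0$, then $s=0$ or $s=1/(MN+8)$, and $12s-1<0$ is an
eigenvalue.
\item[(2)] If $t=0$ and $u\ne0$, then $s/u=0$ or $s/u=(4-N)/(MN-4)$. In both
cases $1/u=N+8+12s/u>0$. The eigenvalue
$\partial\beta_t/\partial t=-(N+4)u$ is negative.
\item[(3)] If $u=0$ and $t\ne0$, the two roots $\rho$ of Eq.~(\ref{rho}) are
negative, with sum $-(M+N-2)/(MN-4)>-1$. Hence $t>0$, and the eigenvalue
$\partial\beta_u/\partial u=(N-M+6)t$ is negative.
\end{itemize}

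Let now $tu\ne0$, and define $f=(N+4)u-(M-N-6)t=\beta_u/u-\beta_t/t$. The
identity
\[
(N+4)\beta_u-(M-N-6)\beta_t=f\,[\beta_t/t+(N+4)u]
\]
shows that the plane $f=0$, which contains the remaining FPs, is invariant,
and that the transverse eigenvalue at these FPs is $(N+4)u$. In this plane
$V=sS+\kappa F$ with $F=(N+4)Q+(M-N-6)P$. Equation~(\ref{plane}) holds with
\[
\alpha=2M(N+3)-3N-8,\quad q=M(N+8)+N^2+4N-8,\quad p=(N+4)(2M+N) .
\]
The discriminant is ${\cal D}=(N-4)^2M^2-2c_1M+c_0$, where
\[
c_1=5N^3+42N^2+48N-32,\qquad c_0=N^4+20N^3+132N^2+224N+64 .
\]
Its smallest zero in $M$ is below $c_0/c_1<N+3$ and lies outside our regime.
The other one is
\begin{equation}
M_c(N)=\frac{c_1+2(N+4)\sqrt{6N(N-1)(N+2)(N+8)}}{(N-4)^2},
\label{Mc}
\end{equation}
with $M_c(4)=\infty$. For $M<M_c$ there is no real FP with $tu\ne0$, and
hence no stable FP.

For $M\ge M_c$ both roots $\rho$ are real. They lie in $(-6,0)$, because
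$p>0$ and $0<2\alpha-q<5MN$. Since $q>72$, we have $\kappa>0$, and thus
$t,u>0$. The three eigenvalues are $1$, $\pm\kappa\sqrt{\cal D}$ and $(N+4)u$.
For $M>M_c$ the larger root gives a FP with $\Omega>0$, which is not $O(M)$
invariant because $u\ne0$. This happens for $M\ge134$ if $N=2$ and for
$M\ge1248$ if $N=3$. The borderline case $M=M_c$ is not decided at one loop.

Finally, let $\Gamma\subset{\mathbb Z}_2^M$ and suppose that $V$ is weakly
stable. The group ${\mathbb Z}_2^M$ normalizes $\Gamma$, so it fixes $V$ by
uniqueness. Then $V$ is weakly stable in the ${\mathbb Z}_2^M$ model and, by
the same argument, it is $C_M$ invariant. It must therefore be one of the FPs
with $t,u>0$ found above. Take a nonzero symmetric matrix $h$ with vanishing
diagonal and vanishing row sums, and consider the
${\mathbb Z}_2^M$-invariant perturbation
\[
W=\sum_{ij}h_{ij}\Big(X_{ij}^2-\frac1NX_{ii}X_{jj}\Big) .
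\]
Each term is quadratic and harmonic in each of its two vectors, which gives
$P*W=2W$. The tensor $\Lambda$ of $W$ is traceless, so that $S*W=6W$ and
$\langle W,Q*W\rangle\le(N+5)|W|^2$ by item (2) of Sec.~\ref{sec3.2}. Hence
\[
\langle W,\Omega W\rangle\le[12s+2(N+5)t+4u-1]\,|W|^2=-(N+4)\,u\,|W|^2<0 ,
\]
a contradiction. This completes the proof of (c).

\begin{thebibliography}{99}

\bibitem{PV}
Pelissetto A., Vicari E. Interacting $N$-vector order parameters with $O(N)$
symmetry. Preprint, hep-th/0409214, 2004.

\bibitem{Kawamura}
Kawamura H. // Phys. Rev. B, 1988, vol. 38, p.~4916;
J. Phys. Soc. Jpn., 1990, vol. 59, p.~2305.

\bibitem{PWW}
Pis'mak Yu.M., Weber A., Wegner F.J. Critical behavior of a general
$O(n)$-symmetric model of two $n$-vector fields in $D=4-2\epsilon$.
Preprint, arXiv:0809.1568, 2008.

\bibitem{KKS}
Kompaniets M.V., Kudlis A., Sokolov A.I. //
Nucl. Phys. B, 2020, vol. 950, art. 114874.

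\bibitem{PRV}
Pelissetto A., Rossi P., Vicari E. // Nucl. Phys. B, 2001, vol. 607, p.~605.

\bibitem{Gracey}
Gracey J.A. Critical exponent $\omega$ at $O(1/N)$ in $O(N)\times O(m)$ spin
models. Preprint, hep-th/0209053, 2002.

\bibitem{HKS}
Henriksson J., Kousvos S.R., Stergiou A. Analytic and numerical bootstrap of
CFTs with $O(m)\times O(n)$ global symmetry in 3D.
Preprint, arXiv:2004.14388, 2020.

\bibitem{RRSV}
Reehorst M., Rychkov S., Sirois B., van Rees B.C. Bootstrapping frustrated
magnets: the fate of the chiral $O(N)\times O(2)$ universality class.
Preprint, arXiv:2405.19411, 2024.

\bibitem{Michel}
Michel L. // Phys. Rev. B, 1984, vol. 29, p.~2777.

\bibitem{MT}
Michel L., Tol\'edano J.-C. // Phys. Rev. Lett., 1985, vol. 54, p.~1832.

\bibitem{RS}
Rychkov S., Stergiou A. // SciPost Phys., 2019, vol. 6, art. 008
[arXiv:1810.10541].

\bibitem{TMTB}
Tol\'edano J.-C., Michel L., Tol\'edano P., Br\'ezin E. //
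Phys. Rev. B, 1985, vol. 31, p.~7171.

\bibitem{MS}
Manashov A.N., Shumilov L.A. Correction exponents in the chiral Heisenberg
model at $1/N^2$: singular contributions and operator mixing.
Preprint, arXiv:2603.21989, 2026.

\bibitem{BLZ}
Br\'ezin E., Le Guillou J.C., Zinn-Justin J. //
Phys. Rev. B, 1974, vol. 10, p.~892.

\bibitem{OS}
Osborn H., Stergiou A. Preprints, arXiv:1707.06165, 2017, and
arXiv:2010.15915, 2020.

\bibitem{HT}
Hogervorst M., Toldo C. // J. High Energy Phys., 2021, vol. 04, art. 068.

\bibitem{PW}
Pisarski R.D., Wilczek F. // Phys. Rev. D, 1984, vol. 29, p.~338.

\bibitem{Aharony}
Aharony A. // Phys. Rev. B, 1975, vol. 12, p.~1038.

\end{thebibliography}
\end{document}
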